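# TENSOR OPERATORS OF THE QUANTIZED POINCARÉ ALGEBRA. SEPARATION OF VARIABLES AND THE WIGNER–ECKART THEOREM WITH MULTIPLICITIES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine all tensor operators with finitely many components in the $\kappa$-Poincaré algebra, at finite $\kappa$. For every finite-dimensional multiplet $V$, reducible or not, the tensor operators of type $V$ form a free module over the polynomials in the two Casimir operators. Its rank is the dimension of the joint kernel of $P_0$ and $J_3$ in $V$. All components are polynomials in fifteen explicit operators, and for irreducible $V$ we give a basis. The covariant wave operators are counted. A Wigner–Eckart theorem with multiplicities is proved for massive representations of any spin, and every finite tensor operator on such a representation is shown to come from the algebra.

## 1. INTRODUCTION

The $\kappa$-Poincaré algebra $U=U_q(\mathcal P)$ was obtained by contraction in [1,2]. Ruegg and Tolstoy [3] based its theory of tensor operators on the quantum adjoint action. They constructed two covariant four-vectors, the momentum and the Pauli–Lubanski vector, and used them to write q-relativistic equations. They also gave a Wigner–Eckart theorem for operators whose type is a Hermitian representation. That theorem assumes that there are no multiplicities, and it does not supply the coefficients.

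Later work clarified the structure of $U$. It is a bicrossproduct [4], it has generators with undeformed commutators [5], and its momentum space is part of de Sitter space [6]. Its massive representations were constructed in [7]. Kosiński, Maślanka and Sobczyk [8] found a fifteen-dimensional quantum Lie algebra inside $U$, which contains both four-vectors of [3]. Small invariant subspaces were studied recently in [9]. These are examples of tensor operators. As far as we know, it has not been determined which others exist, or how many there are of a given type.

For semisimple Lie algebras and their quantizations, this question is answered by the separation of variables theorems of Kostant [10] and of Joseph and Letzter [11], which are our models. For contractions such as the undeformed Poincaré algebra, the coadjoint invariants were studied by Panyushev [12]. The Wigner–Eckart theorem of [13] treats finite-dimensional tensor operators of noncompact groups, provided that a certain tensor product decomposes into irreducibles. None of these results applies to $U$. Its finite-dimensional modules are not completely reducible, and even the Lorentz generators lie in no finite-dimensional invariant subspace.

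Our main result is that the tensor operators of any finite-dimensional type $V$ form a free $\mathbb C[C_1,C_2]$-module of rank
$$r(V)=\dim\{v\in V:\ P_0v=J_3v=0\}.\tag{1.1}$$
Between massive representations, their reduced matrix elements are labelled by the spins that occur in $V/P_0V$. No expansion in $1/\kappa$ is used.

Sections 2 and 3 describe the algebra and its adjoint action. In Section 4 we find the algebra of all finite tensor operators. Section 5 studies them in the rest frame, and Section 6 contains the main theorem. Wave operators are treated in Section 7 and the Wigner–Eckart theorem in Section 8.

## 2. THE QUANTIZED POINCARÉ ALGEBRA IN COVARIANT VARIABLES

Let $q=e^{1/\kappa}$ with $\kappa\in\mathbb C\setminus\{0\}$. We absorb $1/\kappa$ into the momenta and use the coproduct $\Delta_q$ of [3]. The opposite coproduct corresponds to $\kappa\to-\kappa$. Latin indices run over $1,2,3$, Greek ones over $0,\dots,3$, and $A$ over $0,\dots,4$.

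The momentum sector is $\mathcal O=\mathbb C[P_0,\vec P,e^{\pm P_0/2}]$, with
$$\Delta P_0=P_0\otimes1+1\otimes P_0,\qquad \Delta P_j=P_j\otimes e^{P_0/2}+e^{-P_0/2}\otimes P_j .\tag{2.1}$$
It is an algebra of functions on a group $B=\mathbb C^4$, where $\Delta f(b,b')=f(bb')$. The unit of $B$ is the origin $P=0$.

Following [4], replace the boosts $N^{\rm old}_j$ of [3] by $N_j=(N_j^{\rm old}-\frac12\varepsilon_{jkl}J_kP_l)e^{-P_0/2}$. Then $J_j,N_j$ span an undeformed complex Lorentz algebra $\mathfrak l$, and $U=\mathcal O\rtimes U(\mathfrak l)$. The $J_j$ are primitive, and
$$\Delta N_j=N_j\otimes1+e^{-P_0}\otimes N_j+\varepsilon_{jkl}\Pi_k\otimes J_l,\qquad \Pi_k=P_ke^{-P_0/2}.\tag{2.2}$$

The covariant momenta $X_\mu$ and the first Casimir operator $C_1$ of [3] are given by
$$X_j=P_je^{P_0/2},\quad X_0=\sinh P_0+\tfrac12\vec P^{\,2},\quad X_4=\cosh P_0-\tfrac12\vec P^{\,2}=1+\tfrac12C_1 .\tag{2.3}$$
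Put $X_\pm=X_0\pm X_4$, so that $X_+=e^{P_0}$. The element $X_4$ is central, and the $X_\mu$ have the undeformed commutators with $\mathfrak l$. In particular $[N_j,X_k]=i\delta_{jk}X_0$ and $[N_j,X_0]=iX_j$. The covariant Pauli–Lubanski vector of [3] and the second Casimir operator are
$$W_0=X_jJ_j,\qquad W_j=X_0J_j+\varepsilon_{jkl}X_kN_l,\qquad C_2=W_\mu W^\mu .\tag{2.4}$$
The $W_\mu$ commute with $\mathcal O$. We write $Z=\mathbb C[C_1,C_2]=\mathbb C[X_4,C_2]$.

The algebra $\mathcal A=\mathbb C[X_0,\dots,X_4]\subset\mathcal O$ is the coordinate ring of the quadric
$$Q:\quad \langle X,X\rangle:=X_+X_--\vec X^2=-1 .$$
The map $b\mapsto X(b)$ is a covering of the open set $X_+\ne0$. Let $\mathfrak g=so(5,\mathbb C)$ be the Lie algebra preserving $\langle\,,\rangle$, and let $\mathfrak g_y$ be the stabilizer of $y\in Q$.

For $\xi\in\mathfrak l$ write $\delta_\xi f=[\xi,f]$, and define a matrix $\bar\xi$ by $\delta_\xi X=-\bar\xi X$. This identifies $\mathfrak l$ with the stabilizer of $o=(0,0,0,0,1)$.

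By (2.1), the formula
$$\Lambda(b)(x_+,\vec x,x_-)=\Big(X_+x_+,\ \vec x+\vec Xx_+,\ X_+^{-1}(x_-+2\vec X\!\cdot\!\vec x+\vec X^2x_+)\Big)\tag{2.5}$$
defines a homomorphism $B\to SO(5,\mathbb C)$ with $X(b)=\Lambda(b)o$. Hence $X(bb')=\Lambda(b)X(b')$. The Lie algebra $\mathfrak b$ of $\Lambda(B)$ has the basis
$$e_0x=(x_+,\vec 0,-x_-),\qquad e_jx=(0,x_+\vec u_j,2x_j),$$
where $\vec u_j$ are the unit vectors. We have $\mathfrak b\cap\mathfrak l=0$.

## 3. ADJOINT ACTION AND MULTIPLETS

The adjoint action is $\mathrm{ad}_ax=\sum a_{(1)}xS(a_{(2)})$. Let $U_n$ consist of the elements of order at most $n$ in the Lorentz generators. The symbols form the commutative domain $\mathrm{gr}\,U=\mathcal O\otimes\mathrm{Sym}(\mathfrak l)$.

For $c\in B$, let $I_c\subset\mathcal O$ be the ideal of $c$, and put $f^c(c')=f(cc'^{-1})$. The map $f\mapsto f^c$ is an automorphism of $\mathcal O$. It turns the order of vanishing at the origin into the order of vanishing at $c$.

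For a basis $\xi_a$ of $\mathfrak l$, write the coproduct as $\Delta\xi=\xi\otimes1+\varphi^a_\xi\otimes\xi_a$ with $\varphi^a_\xi\in\mathcal O$. By (2.2) the matrix $\varphi$ is invertible over $\mathcal O$. The elements $\eta_a=-S(\xi_a)$ have the same commutators as the $\xi_a$.

**PROPOSITION 3.1.** *For $f\in\mathcal O$ and $\xi\in\mathfrak l$,*
$$\mathrm{ad}_fx\equiv xf^c \pmod{I_cU},\tag{3.1}$$
$$\xi=\varphi_\xi^a\eta_a,\qquad \mathrm{ad}_\xi x=\varphi^a_\xi\,[\eta_a,x].\tag{3.2}$$
*Both operators preserve $U_n$. The operator $\mathrm{ad}_f$ is left $\mathcal O$-linear, and on $U_n$ it depends only on the $n$-jet of $f$ at the origin. Also $\mathrm{ad}_\xi(fx)=(\delta_\xi f)x+f\,\mathrm{ad}_\xi x$.*

*Proof.* To obtain (3.1), replace $f_{(1)}$ by its value at $c$. For $x\in U_n$, moving $f^c$ to the left of $x$ produces at most $n$ derivatives of $f^c$, evaluated at $c$. This proves the statement on jets. The antipode axiom gives $\xi+\varphi^a_\xi S(\xi_a)=0$. Inserting this in $\mathrm{ad}_\xi x=\xi x+\varphi^a_\xi xS(\xi_a)$ gives (3.2). The other statements follow because $\mathcal O$ is commutative. ∎

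A *multiplet* is a finite-dimensional $U$-module $V$ on which the $P_\mu$ are nilpotent and $e^{P_0/2}$ acts through its Taylor series. Thus power series in the momenta act on $V$.

The $X_\mu$ are local coordinates at the origin. So multiplets are the same as finite-dimensional modules of the undeformed Poincaré algebra, with translations $X_\mu$. For the same reason, a map from $V$ to $U_n$ intertwines $\mathcal O$ as soon as it intertwines the $X_A$.

Let $\mathfrak m^jV$ be the span of all products of $j$ momenta applied to $V$. It is a submodule, since the vector fields $\delta_\xi$ vanish at the origin.

A *tensor operator of type $V$* is a linear map $t:V\to U$ with $t(av)=\mathrm{ad}_at(v)$ for all $a\in U$. The Hopf axioms show that this is equivalent to
$$a\,t(v)=\sum t(a_{(1)}v)\,a_{(2)} .\tag{3.3}$$
These maps form a $Z$-module $\mathcal T(V)$.

Let $F$ be the sum of all finite-dimensional ad-invariant subspaces of $U$, and put $F_n=F\cap U_n$. By Proposition 3.1, each such subspace is a multiplet. So $F$ is the space of all components of all tensor operators. It is a subalgebra, because $\mathrm{ad}_a(xy)=\sum\mathrm{ad}_{a_{(1)}}x\ \mathrm{ad}_{a_{(2)}}y$.

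## 4. THE ALGEBRA OF FINITE TENSOR OPERATORS

Call a vector *$\mathfrak l$-finite* if it generates a finite-dimensional $\mathfrak l$-module.

**PROPOSITION 4.1.** *The $\mathfrak l$-finite elements of $\mathcal O$ are exactly those of $\mathcal A$.*

*Proof.* Polynomials in the $X_A$ are $\mathfrak l$-finite. For the converse, note that $\mathcal O$ is free over $\mathcal A[X_+^{-1}]$ with basis $X_+^\epsilon(\log X_+)^k$, where $\epsilon\in\{0,\frac12\}$ and $k\ge0$. The ring $\mathcal A/(X_+)=\mathbb C[\vec X,X_-]/(\vec X^2-1)$ is a domain.

Take an integral curve of $\delta_{N_1}$ through a point of $Q$ with $X_+=0$ and $X_1\neq0$. On this curve $X_+$ has a simple zero there. Along the curve, an $\mathfrak l$-finite $f$ satisfies a linear differential equation with constant coefficients. It is therefore holomorphic at that point.

The functions $X_+^\epsilon(\log X_+)^k$ are independent over meromorphic germs. So all coefficients of $f$, except that of $1$, vanish on the curve. Such curves fill an open set, hence $f=h/X_+^n$ with $h\in\mathcal A$. If $n>0$ and $X_+$ does not divide $h$, choose the point so that $h\ne0$ there. Then $f$ has a pole, a contradiction. ∎

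Let $\mathcal E=\bigoplus_n\mathcal E_n$ be the algebra of polynomial maps $s:Q\to\mathrm{Sym}(\mathfrak g)$ with $s(y)\in\mathrm{Sym}(\mathfrak g_y)$ for all $y$. The orthogonal projection $\mathfrak g\to\mathfrak g_y$ is polynomial in $y$. It follows that each $\mathcal E_n$ is a finitely generated projective $\mathcal A$-module and that $\mathcal E_1$ generates $\mathcal E$ over $\mathcal A$.

**THEOREM 4.1.** *The algebra $F$ is generated by the fifteen operators*
$$X_A,\qquad W_\mu,\qquad e^{P_0}J_j,\qquad e^{P_0}N_j ,\tag{4.1}$$
*and $\mathrm{gr}\,F\cong\mathcal E$. Each $F_n$ is a finitely generated projective left $\mathcal A$-module, whose fibre at $X(b)$ is $U_n/I_bU_n$.*

*Proof.* The operators $\mathrm{ad}_f$ span a finite-dimensional space on $U_n$, and $U=\mathcal O\,U(\mathfrak l)$. Hence $F$ is the set of $\mathfrak l$-finite elements of $U$.

Define an $\mathcal O$-algebra map $\iota:\mathrm{gr}\,U\to\mathcal O\otimes\mathrm{Sym}(\mathfrak g)$ by
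$$\iota(\xi)=\bar\xi-X_+^{-1}\big((\bar\xi X)_+e_0+(\bar\xi X)_je_j\big).\tag{4.2}$$
The right side is the unique element of $\bar\xi+\mathfrak b$ that annihilates $X$. Thus at every $b$ the map $\iota$ sends $\mathfrak l$ isomorphically onto $\mathfrak g_{X(b)}$.

We claim that $\iota$ intertwines $\mathrm{ad}_\xi$ with the natural action $\delta_\xi\otimes1+1\otimes\mathrm{ad}\,\bar\xi$. Apply $\Delta$ to $\delta_\xi X=-\bar\xi X$ and use $X(bb')=\Lambda(b)X(b')$. This gives
$$\delta_\xi\Lambda=-\bar\xi\Lambda+\Lambda\bar\varphi_\xi,\qquad \bar\varphi_\xi:=\varphi_\xi^a\bar\xi_a .\tag{4.3}$$
So $\Lambda\bar\varphi_\xi\Lambda^{-1}$ lies in $\bar\xi+\mathfrak b$. It also annihilates $X=\Lambda o$, and therefore equals $\iota(\xi)$. By (3.2), $\iota(s^a\eta_a)=\Lambda\bar s\Lambda^{-1}$ for all $s^a\in\mathcal O$, where $\bar s=s^a\bar\xi_a$.

Again by (3.2), $\mathrm{ad}_\xi$ preserves $\mathcal O\mathfrak l\subset U$ and acts on it by $\bar s\mapsto\delta_\xi\bar s+[\bar\varphi_\xi,\bar s]$. On the other hand, (4.3) gives
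$$\delta_\xi(\Lambda\bar s\Lambda^{-1})+[\bar\xi,\Lambda\bar s\Lambda^{-1}]=\Lambda\big(\delta_\xi\bar s+[\bar\varphi_\xi,\bar s]\big)\Lambda^{-1}.$$
Since $\mathrm{ad}_\xi$ is a derivation of $\mathrm{gr}\,U$, the claim follows.

An $\mathfrak l$-finite element of $\mathcal O\otimes\mathrm{Sym}^n\mathfrak g$ has $\mathfrak l$-finite coefficients. By Proposition 4.1, $\iota(\mathrm{gr}\,F)\subset\mathcal E$.

Conversely, an element of $\mathcal O\mathfrak l$ whose image under $\iota$ is polynomial is $\mathfrak l$-finite. By (4.2) this applies to $X_+\xi$. It also applies to $W_\mu$: the associated vector field vanishes, so $\iota(W_\mu)$ is (2.4) with $J,N$ replaced by $\bar J,\bar N$. Hence the operators (4.1) lie in $F$.

The sections $\iota(X_+\xi)$ and $\iota(W_\mu)$ span $\mathfrak g_y$ at every $y\in Q$. This is clear where $X_+\ne0$. Where $X_+=0$ we have $\vec X^2=1$, so the four-vector $X_\mu$ is nonzero. Its stabilizer in $\mathfrak l$ is three-dimensional and is spanned by the $\iota(W_\mu)$. Its Lorentz orbit is three-dimensional too, so by (4.2) the $\iota(X_+\xi)$ span a three-dimensional subspace of $\mathfrak b$. As $\mathfrak b\cap\mathfrak l=0$, we obtain all six dimensions.

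By Nakayama's lemma these sections generate $\mathcal E_1$. Thus $\iota(\mathrm{gr}\,F)=\mathcal E$, and induction on the order shows that (4.1) generates $F$. The last assertion holds for each $F_k/F_{k-1}=\mathcal E_k$, and hence for $F_n$. ∎

*Remarks.* (i) Up to linear combinations and constants, the operators (4.1) are those of [8]. The new statement is that they generate every tensor operator. (ii) The pole in (4.2) shows that no nonzero element of $\mathfrak l$ lies in $F$.

Let $w\in\mathcal E_2$ be the symbol of $C_2$. We shall use a familiar property of (2.4):

$(*)$ At a point $b$ where the four-vector $X_\mu$ is nonzero, the symbols of the $W_\mu$, as functions on $\mathfrak l^*$, take all values satisfying $X^\mu W_\mu=0$.

**THEOREM 4.2.** *The operators $C_1,C_2$ are algebraically independent, and $F$ is a free $Z$-module. If $x\in(X_4-c_1)F+(C_2-c_2)F$ with $c_1,c_2\in\mathbb C$, then the symbol of $x$ lies in $(X_4-c_1)\mathcal E+w\mathcal E$.*

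*Proof.* For every $c$, the ring $\mathcal E/(X_4-c)$ is the ring of functions on a vector bundle over the irreducible quadric $X_\mu X^\mu=c^2-1$. So it is a domain. By $(*)$, $w$ is nonzero in it.

Suppose $(X_4-c)s=ws'$. Then $X_4-c$ divides $s'$, and so $w$ divides $s$. This shows that $\mathcal E/(w)$ is torsion-free over $\mathbb C[X_4]$.

Each graded piece of $\mathcal E/(w)$ is a finitely generated $\mathcal A$-module with a compatible locally finite action of $\mathfrak l$. By Hilbert's finiteness theorem, its isotypic components are finitely generated over $\mathcal A^{\mathfrak l}=\mathbb C[X_4]$. They are therefore free.

Lift a homogeneous $\mathbb C[X_4]$-basis of $\mathcal E/(w)$ to elements $h_i\in F$. Since $w$ is not a zero divisor, the symbols of $h_i(X_4-c_1)^a(C_2-c_2)^b$ form a basis of $\mathcal E$. These elements are then a basis of $F$ compatible with the filtration, and all the assertions follow. ∎

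## 5. REDUCTION TO THE REST FRAME

Let $m\in\mathbb C$ with $\bar m:=\sinh m\ne0$, and let $b_m\in B$ be the point $P_0=m$, $\vec P=0$. Near $b_m$ the shell $X_4=\cosh m$ has coordinates $\vec X$. On it $X_0=(\bar m^2+\vec X^2)^{1/2}$, with the branch $X_0(b_m)=\bar m$.

Let $\vec R$ generate a copy of $so(3)$. Let $\mathcal O$ act by multiplication, and put, as in Wigner's construction,
$$\vec J=-i\vec X\times\vec\partial+\vec R,\qquad \vec N=iX_0\vec\partial+\frac{\vec X\times\vec R}{X_0+\bar m}.\tag{5.1}$$
This realizes $U$ by differential operators with coefficients in $U(so(3))$, and $C_2=-\bar m^2\vec R^{\,2}$.

Write the coefficients on the left and evaluate them at $\vec X=0$. The symbols of $N_j$ and $J_j$ become $i\bar m\partial_j$ and $R_j$. We thus get an isomorphism
$$U_n/I_{b_m}U_n\ \cong\ \bigoplus_{k=0}^n\mathbb C[\vec\partial\,]_{\le n-k}\otimes\mathrm{Sym}^k so(3),\tag{5.2}$$
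where $U(so(3))$ is decomposed by symmetrization.

For any $so(3)$-module $M$, regard $\mathbb C[\vec\partial\,]\otimes M$ as a space of $M$-valued functionals on power series in $\vec X$. Let $\vec J$ act on it by rotations. Let $f\in\mathcal O$ act by precomposition with multiplication by $f^{b_m}$. By (3.1), the isomorphism (5.2) intertwines these actions with $\mathrm{ad}_{\vec J}$ and $\mathrm{ad}_f$.

For a multiplet $V$, put
$$g(\lambda)=X_0-\lambda(X_4-1),\qquad V_m=V/g(\coth m)V .$$

**PROPOSITION 5.1.** *The maps $V\to\mathbb C[\vec\partial\,]\otimes M$ that intertwine $\mathcal O$ and $\vec J$ are exactly*
$$v\mapsto\sum_{\alpha\in\mathbb N^3}\frac1{\alpha!}\,\tau\big((-e^m\vec\Pi)^\alpha v\big)\,\partial^\alpha,\qquad\tau\in\mathrm{Hom}_{so(3)}(V_m,M).\tag{5.3}$$

*Proof.* Write a point near $b_m$ as $c=d^{-1}b_m$, so that $f^{b_m}(c)=f(d)$. From $X(c)=\Lambda(d)^{-1}X(b_m)$ we obtain
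$$X_4(c)=-\langle X(d),X(b_m)\rangle=\cosh m-\bar m\,g(\coth m)(d),\qquad \vec X(c)=-e^m\vec\Pi(d).$$
Therefore $f\mapsto f^{b_m}$ identifies the power series in $P$, taken modulo $g(\coth m)$, with the power series in $\vec X$ on the shell. It sends $-e^m\Pi_j$ to $X_j$ and commutes with rotations.

Given an intertwiner $t$, put $\tau(v)=t(v)(1)$. Then $t(v)(f^{b_m})=\tau(fv)$ for all $f$. This shows that $\tau$ vanishes on $g(\coth m)V$ and that $t$ is given by (5.3). Conversely, the same identity defines an intertwiner for every $\tau$. The sum in (5.3) is finite because the $\Pi_j$ are nilpotent on $V$. ∎

The next statement removes the dependence on the mass. Its proof is a version of Moser's homotopy argument.

**PROPOSITION 5.2.** *For every $\lambda\in\mathbb C$ there is an invertible operator on $V$ that commutes with $\vec J$, preserves every $\mathfrak m^jV$, and maps $g(\lambda)V$ onto $P_0V$. In particular, $V_m\cong V/P_0V$ as $so(3)$-modules.*

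*Proof.* The element $z=X_4-1$ is central, and it is nilpotent on $V$. The operator $Y=-iX_jN_j$ commutes with $\vec J$ and maps $\mathfrak m^jV$ into $\mathfrak m^{j+1}V$. It satisfies $[Y,g(\lambda)]=\vec X^2$.

Put $a(\lambda)=(2+(1-\lambda^2)z)^{-1}$, which on $V$ is a polynomial in $\lambda$. The identity $\vec X^2=X_0^2-z(z+2)$ gives
$$a(\lambda)\vec X^2+z=g(\lambda)\,a(\lambda)(X_0+\lambda z).\tag{5.4}$$
Define
$$\Gamma_\lambda=\exp\Big(-Y\int_0^\lambda a\Big),\qquad G_\lambda=\Gamma_\lambda\, g(\lambda)\,\Gamma_\lambda^{-1}.$$
By (5.4),
$$\frac{dG_\lambda}{d\lambda}=-\Gamma_\lambda\big(a\vec X^2+z\big)\Gamma_\lambda^{-1}=-G_\lambda\cdot\Gamma_\lambda\, a\,(X_0+\lambda z)\,\Gamma_\lambda^{-1}.$$
This linear equation shows that $G_\lambda$ equals $G_0=X_0$ times an invertible operator on the right. Hence $\Gamma_\lambda g(\lambda)V=X_0V$ for all $\lambda$.

Finally, $g(-1)=e^{P_0}-1$ has the same image as $P_0$. So $\Gamma_{-1}^{-1}\Gamma_\lambda$ has the required properties. ∎

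## 6. SEPARATION OF VARIABLES

### 6.1. Arbitrary multiplets

**THEOREM 6.1.** *For every multiplet $V$, the $Z$-module $\mathcal T(V)$ is free of rank $r(V)$, given by (1.1). Moreover, if $\sinh m\neq0$, evaluation in the rest frame gives an isomorphism*
$$\mathcal T(V)\big/(X_4-\cosh m)\mathcal T(V)\ \cong\ \mathrm{Hom}_{so(3)}\big(V_m,U(so(3))\big),\tag{6.1}$$
*under which $C_2$ acts as $-\bar m^2\vec R^{\,2}$.*

*Proof.* We begin with (6.1). Let $\mathcal X$ be the span of the $X_A$. The tensor operators with values in $F_n$ form the kernel $\mathcal T_n$ of the map
$$\Phi:\mathrm{Hom}_{\mathfrak l}(V,F_n)\to\mathrm{Hom}_{\mathfrak l}(\mathcal X\otimes V,F_n),\qquad(\Phi t)(X\otimes v)=\mathrm{ad}_Xt(v)-t(Xv).\tag{6.2}$$
By Theorem 4.1 and Hilbert's theorem, both spaces are finitely generated torsion-free $\mathbb C[X_4]$-modules. So $\Phi$ is a matrix of polynomials in $X_4$.

Specialize $X_4$ to $\cosh m$. Taking $\mathfrak l$-invariants commutes with this specialization, by complete reducibility. The quadric $X_4=\cosh m$ is a single orbit of $\mathrm{Spin}(4,\mathbb C)$, and the stabilizer of $X(b_m)$ is the connected group with Lie algebra $so(3)$. Invariant sections of an equivariant bundle over this orbit are the $so(3)$-invariant vectors in the fibre at $X(b_m)$.

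Thus the kernel $K_n(m)$ of the specialized matrix consists of the maps $V\to U_n/I_{b_m}U_n$ that intertwine $\mathcal O$ and $\vec J$. We apply (5.2) and Proposition 5.1. The $\Pi_j$ generate the maximal ideal modulo $g(\coth m)$, so
$$K_n(m)=\bigoplus_{k=0}^n\mathrm{Hom}_{so(3)}\Big(V\big/\big(g(\coth m)V+\mathfrak m^{\,n-k+1}V\big),\ \mathrm{Sym}^kso(3)\Big).\tag{6.3}$$

By Proposition 5.2, the dimension of (6.3) does not depend on $m$. Hence $\Phi$ has its generic rank at every value $X_4\ne\pm1$. Its kernel $\mathcal T_n$ is a direct summand, since $\mathbb C[X_4]$ is a principal ideal domain. So $\mathcal T_n/(X_4-\cosh m)\mathcal T_n$ embeds in $K_n(m)$, and the two spaces have equal dimension. Taking the union over $n$ gives (6.1). The action of $C_2$ was computed after (5.1).

Next we prove freeness. The module $\mathcal T(V)$ is the kernel of the $Z$-linear map $t\mapsto(\mathrm{ad}_a\circ t-t\circ a)_a$, where $a$ runs over finitely many generators of $U$. By Theorem 4.2, this is a map between free $Z$-modules. The ring $Z$ has global dimension two, so the kernel is projective. Every projective module over a polynomial ring in two variables is free: see [14] for finitely generated modules and [15] for the others.

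By (6.1), the rank is that of $\mathrm{Hom}_{so(3)}(V_m,U(so(3)))$ over $\mathbb C[\vec R^{\,2}]$. Let $D_j$ be the module of spin $j$. It is classical that
$$U(so(3))=\mathbb C[\vec R^{\,2}]\otimes(D_0\oplus D_1\oplus D_2\oplus\cdots).$$
So the rank is the dimension of the kernel of $J_3$ in $V_m\cong V/P_0V$. The operator $J_3$ is diagonalizable and commutes with $P_0$. On $\ker J_3\subset V$, the cokernel and the kernel of $P_0$ have the same dimension. This gives (1.1). ∎

### 6.2. Irreducible multiplets

If $V$ is irreducible, the proper submodule $\mathfrak mV$ is zero. Then $V$ is a Lorentz module $(j_1,j_2)$, and by (3.3) the components $t(v)$ commute with $\mathcal O$. On elements commuting with $\mathcal O$, formula (3.2) reduces to $\mathrm{ad}_\xi x=[\xi,x]$. A tensor operator is determined by its highest component. Put
$$u=X_1+iX_2,\qquad\omega=W_1+iW_2,\qquad f_\pm=u(W_0\pm W_3)-(X_0\pm X_3)\omega .$$
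Here $u$ and $\omega$ are highest vectors of type $(\frac12,\frac12)$. The $f_\pm$ are the highest vectors of the two chiral parts of $X_\mu W_\nu-X_\nu W_\mu$. We label the chiralities so that $f_+$ has type $(1,0)$.

**THEOREM 6.2.** *Let $j=\min(j_1,j_2)$ and $d=|j_1-j_2|$. If $d$ is not an integer, there is no nonzero tensor operator of type $(j_1,j_2)$. Otherwise, the highest components*
$$u^{2j-k}\,\omega^k f_\pm^{\,d},\qquad k=0,\dots,2j,\tag{6.4}$$
*form a $Z$-basis, with $f_+$ taken for $j_1\ge j_2$ and $f_-$ for $j_1<j_2$. In particular, the centre of $U$ is $\mathbb C[C_1,C_2]$.*

*Proof.* Formula (1.1) gives rank $0$ in the first case and $2j+1$ in the second. The elements (6.4) commute with $\mathcal O$ and are highest vectors of the required type. It remains to show that the determinant of their coordinates in a $Z$-basis has no zeros. For this it suffices that they be linearly independent modulo $(X_4-c_1)F+(C_2-c_2)F$, for all $c_1,c_2$.

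Their orders $k+d$ are distinct. By Theorem 4.2, it is therefore enough to find a point where $X_4=c_1$, $w=0$, and the symbols of $u,\omega,f_\pm$ are nonzero. Put $\rho=c_1^2-1$ and take
$$X_1+iX_2=1,\quad X_1-iX_2=-\rho,\quad X_0=X_3=0,$$
$$W_1+iW_2=W_0\pm W_3=1,\qquad W_1-iW_2=W_0\mp W_3=\rho .$$
Then $X_\mu X^\mu=\rho$, $X^\mu W_\mu=W^\mu W_\mu=0$, and $u=\omega=f_\pm=1$. A small Lorentz transformation ensures $X_+\ne0$ and keeps $u,\omega,f_\pm$ nonzero. By $(*)$, these values are attained.

Finally, by (3.3) the tensor operators of type $(0,0)$ are exactly the central elements. ∎

Thus $C_1$ and the two four-vectors of [3] generate all irreducible tensor operators. The other six generators in (4.1) are needed only for multiplets on which the momenta act nontrivially.

## 7. q-RELATIVISTIC WAVE OPERATORS

As in Section 7 of [3], a *covariant wave operator* for fields with values in a multiplet $V$ is an element of $\mathrm{End}\,V\otimes U$ commuting with $\Delta(U)$.

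**THEOREM 7.1.** *The covariant wave operators form a free $Z$-module. Its rank is the dimension of the commutant of $P_0$ and $J_3$ in $\mathrm{End}\,V$.*

*Proof.* Wave operators are the $U$-module endomorphisms of $V\otimes U$ that commute with right multiplication by $U$. Let $U$ act on $V^*$ through the antipode. Then evaluation $V^*\otimes V\to\mathbb C$ and coevaluation $\mathbb C\to V\otimes V^*$ are module maps. They identify wave operators with module maps $V^*\otimes V\otimes U\to U$ of the form $y\otimes x\mapsto t(y)x$.

By (3.3), these are the elements $t\in\mathcal T(V^*\otimes V)$. The module $V^*\otimes V$ is a multiplet. The primitive elements $P_0$ and $J_3$ act on it as commutators on $\mathrm{End}\,V$. Now apply Theorem 6.1. ∎

For Dirac spinors the rank is eight. By Theorem 6.2, a basis consists of
$$1,\qquad\gamma^\mu X_\mu,\qquad\gamma^\mu W_\mu,\qquad\gamma^\mu\gamma^\nu X_\mu W_\nu$$
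and their products with $\gamma_5$. In the spinless realization of $U$ used in [3], $W_\mu=0$. There, every wave operator is a combination of $1$ and the q-Dirac operator $\gamma^\mu X_\mu$ of [16,3], with coefficients polynomial in $C_1$ and $\gamma_5$.

## 8. THE WIGNER–ECKART THEOREM

Now let $\kappa$ be real, and let $m$ be real and nonzero. Let $\Sigma_m$ be the connected component of $b_m$ in the real shell $X_4=\cosh m$. In the coordinates $\vec X$, it is $\mathbb R^3$ for $m>0$ and the open unit ball for $m<0$. Positive energy corresponds to $m\kappa>0$, so both coproducts of [3] are covered.

The formulas (5.1) make $H(m,s)=C_c^\infty(\Sigma_m)\otimes D_s$ a $U$-module. It is the massive representation of spin $s$ on smooth wave packets.

A *tensor operator of type $V$ from $H(m,s)$ to $H(m',s')$* is a family of linear maps
$$t(v):H(m,s)\to C^\infty(\Sigma_{m'})\otimes D_{s'},$$
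linear in $v$, with $t(av)=\mathrm{ad}_at(v)$. We assume neither continuity nor that $t(v)$ comes from $U$.

**WIGNER–ECKART THEOREM.** *Let $V$ be a multiplet, and write $V/P_0V=\bigoplus_j n_jD_j$.*

*(i) If $m\neq m'$, then $t=0$.*

*(ii) If $m=m'$, the $t(v)$ are differential operators. The tensor operators correspond bijectively to the maps $\tau\in\mathrm{Hom}_{so(3)}(V_m,\mathrm{Hom}(D_s,D_{s'}))$, through*
$$\big(t(v)\psi\big)(b_m)=\sum_\alpha\frac1{\alpha!}\,\tau\big((-e^m\vec\Pi)^\alpha v\big)\,\partial^\alpha\psi(b_m).\tag{8.1}$$
*In a standard basis $v_{j\nu\rho}$ of $V_m$, with $\nu=1,\dots,n_j$ and $|\rho|\le j$,*
$$\langle s'\sigma'|\tau(v_{j\nu\rho})|s\sigma\rangle=(s\sigma;j\rho\,|\,s'\sigma')\ (s'\|t\|s)_{j\nu},\tag{8.2}$$
*where the first factor is an ordinary Clebsch–Gordan coefficient of $SU(2)$. The reduced matrix elements are arbitrary, and their number is*
$$n_{|s-s'|}+n_{|s-s'|+1}+\dots+n_{s+s'} .\tag{8.3}$$
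*This number does not depend on $m$ or $\kappa$.*

*(iii) Every tensor operator from $H(m,s)$ to itself is the image of an element of $\mathcal T(V)$. Its components are therefore polynomials in the operators (4.1).*

*Proof.* Choose $n$ with $\mathfrak m^{n+1}V=0$. The computation behind (3.1) applies to any linear map and gives, for $c\in\Sigma_{m'}$,
$$\big(t(fv)\psi\big)(c)=\big(t(v)f^c\psi\big)(c).$$
Hence
$$\big(t(v)h\psi\big)(c)=0\quad\text{whenever } h\in\mathcal O \text{ vanishes to order } n+1 \text{ at } c.\tag{8.4}$$

(i) If $m\ne m'$, then $c\notin\Sigma_m$. The function $h=\big(\sum_\mu(P_\mu-P_\mu(c))^2\big)^{n+1}$ has no zeros on $\Sigma_m$, so it acts invertibly on $H(m,s)$. By (8.4), $t=0$.

(ii) Suppose $\psi$ vanishes to order $n+1$ at $c$. By Taylor's formula, it is a finite sum of terms $h\psi'$, where $\psi'\in H(m,s)$ and $h$ is a monomial of degree $n+1$ in $\vec X-\vec X(c)$. By (8.4), $(t(v)\psi)(c)$ then vanishes. So $t(v)$ is a differential operator of order at most $n$. Applying it to cut-off polynomials shows that its coefficients are smooth.

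Such operators are the sections of a vector bundle $\mathcal D_n$ on $\Sigma_m$. Each $\eta_a$ is a first-order operator with scalar principal part. Hence, by (3.2), $\mathrm{ad}_\xi$ preserves the sections of $\mathcal D_n$ and obeys the Leibniz rule over $\delta_\xi$. Thus the real Lorentz algebra acts on the bundle $\mathrm{Hom}(V,\mathcal D_n)$, and it acts transitively on the base.

The vectors annihilated by the isotropy algebras form a subbundle, because local flows carry its fibres to one another. On this subbundle the action is a flat connection. Since $\Sigma_m$ is simply connected, evaluation at $b_m$ identifies the invariant sections with the $so(3)$-invariant vectors of the fibre.

An invariant section $t$ is a tensor operator exactly when its defect $\Phi t$, defined as in (6.2), vanishes. This defect is an invariant section of $\mathrm{Hom}(\mathcal X\otimes V,\mathcal D_n)$. So it vanishes everywhere if it vanishes at $b_m$.

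Proposition 5.1, with $M=\mathrm{Hom}(D_s,D_{s'})$, now gives the bijection (8.1). Formula (8.2) is Schur's lemma for $so(3)$, and (8.3) follows from Proposition 5.2.

(iii) The map $U(so(3))\to\mathrm{End}\,D_s$ is surjective. By complete reducibility, $\tau$ lifts to an element of $\mathrm{Hom}_{so(3)}(V_m,U(so(3)))$. By (6.1), this lift comes from an element of $\mathcal T(V)$. Its image on $H(m,s)$ has the same $\tau$ as $t$, so it equals $t$ by (ii). ∎

*Remark.* Let $V$ be the ten-dimensional adjoint module of the undeformed Poincaré algebra, which is reducible but indecomposable. Here $V/P_0V=D_0\oplus2D_1$ and $r(V)=3$. There is one reduced matrix element for $s=s'=0$, there are three for $s=s'>0$, and there are two for $|s-s'|=1$.

## 9. CONCLUSION

The finite tensor operators of the $\kappa$-Poincaré algebra have now been generated, counted for every multiplet, and evaluated between massive representations. Three problems remain outside this work:

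(i) The massless Wigner–Eckart theorem. Our rest-frame reduction uses a reductive little group.

(ii) Freeness in higher dimensions. The proof of Theorem 6.1 uses the fact that there are only two Casimir operators.

(iii) Multiplicities for tensor operators of infinite-dimensional type, which is the setting of Section 8 of [3].
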